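# A short proof of the quasiisometric rigidity of Sol₅

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grayevsky and Pallier proved that a completely solvable group quasiisometric to Sol₅ is isomorphic to it, and that a finitely generated group quasiisometric to Sol₅ is, up to finite index and finite kernel, a lattice in it. We give a self-contained proof, valid for Sol₅, Sol₇, and so on. It uses no coarse differentiation, classification of Lie algebras, asymptotic cones or Dehn functions. We also prove their distortion theorem directly and remove its Cartan subalgebra hypothesis.

## 1. Introduction

Fix $n\ge3$ and put
$$A=\{t\in\mathbb R^n:\textstyle\sum t_i=0\},\qquad G=\mathbb R^n\rtimes A,\qquad (x,t)(y,s)=(x+e^ty,\ t+s),$$
where $e^ty=(e^{t_i}y_i)_i$. This is $\mathrm{Sol}_{2n-1}$, so $n=3$ gives $\mathrm{Sol}_5$.

A *completely solvable* group is a closed connected group of real upper triangular matrices. Its exponential map is a diffeomorphism, and it has no nontrivial compact subgroup.

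**Theorem A.**

1. A completely solvable group quasiisometric to $G$ is isomorphic to $G$ as a Lie group.
2. A finitely generated group quasiisometric to $G$ has a finite-index subgroup that maps, with finite kernel, onto a cocompact lattice in $G$.

We deduce this from the following description of quasiisometries, which we also prove.

**Theorem B.** Every quasiisometry of $G$ is within distance $C$ of a map
$$(x,t)\mapsto\sigma\big(\xi_1(x_1),\dots,\xi_n(x_n),\ t+c\big).$$
Here $\sigma$ permutes the coordinates of $x$ and $t$ simultaneously, $c\in A$, and each $e^{-c_j}\xi_j$ is a $C$-bilipschitz homeomorphism of $\mathbb R$. The constant $C$ depends only on $n$ and the quasiisometry constants.

The last theorem is independent of these two. Write $C^j\mathfrak h$ for the lower central series of $\mathfrak h$, and $|\cdot|$ for word length with respect to a compact generating set.

**Theorem C.** Let $H$ be completely solvable, let $X\ne0$ lie in its Lie algebra $\mathfrak h$, and put $c=\sup\{j:X\in C^j\mathfrak h\}$. As $t\to\infty$, the length $|\exp tX|$ is comparable to $t^{1/c}$ if $c<\infty$, and to $\log t$ if $c=\infty$. Thus the distortion of $\exp(\mathbb RX)$ is $r^c$ in the first case and exponential in the second.

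### Previous results

Theorem A for $n=3$ is due to Grayevsky and Pallier [GP]. Their proof, the simplest I know of, combines:

- Peng's theorem [P] that a finitely generated group quasiisometric to $G$ is virtually polycyclic;
- quasiisometry invariance of dimension, of cone dimension [C1], and of unimodularity among solvable Lie groups;
- Mubarakzyanov's classification of solvable Lie algebras of dimension at most five;
- Dehn functions of groups in that list, computed by the theory of Cornulier and Tessera [CT].

Peng's two papers, about a hundred pages, extend the coarse differentiation method of Eskin, Fisher and Whyte [EFW]. Theorem B is a special case of her description of quasiisometries. Dymarz and Xie [DX] simplified the passage from that description to group rigidity, but kept the description as input.

The other main result of [GP] is Theorem C under the assumption, when $c<\infty$, that $X$ lies in a Cartan subalgebra. Its proof uses Osin's theorems for nilpotent groups [O1] and for $c=\infty$ [O2], together with Cornulier's sublinear retraction [C2]. Remark 3.1 of [GP] leaves open whether the assumption is needed.

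### What is new

The main contribution is the proof of Theorems A and B. It uses none of the four inputs listed above. Its tools are textbook results: the theorems of Arzelà–Ascoli, Birkhoff, Krein–Milman, Markov–Kakutani and Rademacher, and the quasiisometry invariance of amenability. The proof of Theorem C is also direct, and shows that the Cartan assumption is unnecessary.

For Theorem B we study invariant measures on the space of quasiisometries. A volume count shows that the average effect on height is a permutation of coordinates (§3). Averaging along centralizers then shows that *every* quasiisometry preserves distances up to a sublinear error. Such a map cannot fold a flat (§4), and Theorem B follows.

Several ideas are borrowed. Invariant measures on Gromov's space of quasiisometries were used by Shalom [S]. Counting volume in boxes and comparing adjacent flats come from [EFW] and [P]. Lemma 4 uses Hopf's argument. Averaging along centralizers is modelled on Brown, Fisher and Hurtado [BFH]. The final conjugation follows the strategy of [FM] and [DX]. Section 6 uses classical estimates in the style of Guivarc'h and Osin, and uses Cartan subalgebras as in [C1].

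## 2. Geometry of $G$

Give $A$ the norm
$$\|t\|=\tfrac12\sum|t_i|=\sum t_i^+ .$$
Then $|t_i|\le\|t\|$, and the unit ball is the convex hull of the *roots* $e_i-e_k$, $i\neq k$. For a linear map $L:A\to A$, let $L_j$ be its $j$-th coordinate.

Give $G$ the left-invariant metric $d$ with length element $\|dt\|+\sum e^{-t_i}|dx_i|$. The volume $dx\,dt$ is left and right invariant. The *height* $h(x,t)=t$ is a 1-Lipschitz homomorphism. It is an isometry on each *flat* $F_x=\{x\}\times A$. We identify $A$ with $F_0$ and put $N_i=\{(re_i,0):r\in\mathbb R\}$.

Two estimates are used throughout.

**(1)** Along a path of length $\ell$ on which $t_i\le m$, the coordinate $x_i$ changes by at most $\ell e^m$.

**(2)** If $\eta\ge0$ and $|x_i-y_i|\le e^{t_i+\eta}$ for all $i$, then $d((x,t),(y,t))\le n(2\eta+1)$.

For (2), treat each $i$ in turn: raise $t_i$ by $\eta$ along a root, move $x_i$, and come back.

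Let $\#P$ be the least number of unit balls covering $P\subset G$. It is comparable to the volume of the 1-neighbourhood of $P$. A quasiisometry changes it by a bounded factor.

Let $Q_K$ be the set of $K$-Lipschitz maps $f:G\to G$ for which there is a $K$-Lipschitz map $\bar f$ with $f\bar f$ and $\bar ff$ within $K$ of the identity. Every quasiisometry is at bounded distance from an element of some $Q_K$, with bounds depending only on its constants. Indeed, replace $f$ by $\sum_z\psi_zf(z)$, where $(\psi_z)$ is a uniformly Lipschitz partition of unity attached to a net, and do the same for a coarse inverse. The estimates are uniform because left translations are affine in the coordinates $(x,t)$.

Fix $K\geq1$. In §§2–5, $C$ denotes constants depending only on $n$ and $K$.

**Lemma 1.** Let $\omega$ be a path of length $\ell$ from $p$ to $q$, and let $\gamma$ be a path in $A$ with $\|h\omega(s)-\gamma(s)\|\le\eta$ for all $s$. Then $p$ and $q$ are joined by a path of length at most
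$$\operatorname{length}(\gamma)+C(\eta+\log(2+\ell)),$$
made of $n+1$ straight segments in flats and $n$ arcs of length at most 1.

*Proof.* Extend $\gamma$ by two segments of length at most $\eta$ so that it runs from $h(p)$ to $h(q)$. Starting at $p$, follow $\gamma$ with $x$ fixed. For each $i$, at a moment when $\gamma_i$ is maximal, raise $t_i$ by $\eta+\log(2+\ell)$, move $x_i$ to its final value, and come back. By (1), the move of $x_i$ has length at most 1. Now straighten the $n+1$ pieces lying in flats. ∎

Say that $f\in Q_K$ *has slope $L$ on $F_x$* if $L$ is linear and $hf(x,a)=La+o(\|a\|)$.

**Lemma 2.** Suppose $f$ has slope $L$ on $F_x$, and write $f(x,a)=(z(a),u(a))$.

(a) $L$ is invertible. The limit $\xi_j(x)=\lim_{s\to\infty}z_j(a+sv)$ exists whenever $L_jv<0$, and is independent of $a$ and $v$. Moreover $d\big(f(x,a),(\xi(x),La)\big)=o(\|a\|)$.

(b) Suppose $f$ also has slope $L$ on $F_y$, where $y-x$ is a nonzero multiple of $e_i$. Then $\xi_j(x)\ne\xi_j(y)$ for some $j$. For every such $j$, the form $L_j$ is a positive multiple of $t_i$.

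*Proof.* (a) If $La=0$, Lemma 1 with $\gamma$ constant gives $d(f(x,0),f(x,Ra))=o(R)$, so $a=0$.

If $L_jv<0$, then $e^{u_j(a+sv)}$ decays exponentially in $s$. Since $f$ is $K$-Lipschitz, the limit exists and
$$|z_j(a)-\xi_j(x)|\le K\|v\|\int_0^\infty e^{u_j(a+sv)}\,ds. \tag{3}$$
For two choices $(a,v)$ and $(a',v')$, the segment from $a+sv$ to $a'+sv'$ has length $O(s)$. On it $u_j\le-\delta s$ for some $\delta>0$ and all large $s$. By (1), the two limits agree.

For fixed $v$, the right side of (3) is at most $e^{L_ja+o(\|a\|)}$. The last assertion follows from (2).

(b) If $\xi(x)=\xi(y)$, then (a) gives $d((x,a),(y,a))=o(\|a\|)$. By (1), $|x_i-y_i|\le e^{a_i+o(\|a\|)}$, which forces $x_i=y_i$. So $\xi(x)\neq\xi(y)$.

If $L_j$ is not a positive multiple of $t_i$, choose $v$ with $L_jv<0<v_i$. As $s\to\infty$, the points $f(x,sv)$ and $f(y,sv)$ stay at bounded distance while their $j$-th heights tend to $-\infty$. By (1), $\xi_j(x)=\xi_j(y)$. ∎

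Put $\Omega=\{f\in Q_K:f(1)=1\}$.

**Lemma 3.** Let $a,b\in A$ with $a_i=-1$. Suppose that, along a sequence $R\to\infty$, there are $f_R\in\Omega$ and sets $E_R\subset[0,1]$ of measure at least $1/2$ such that
$$hf_R(re_i,sa)=sb+o(R)\quad\text{uniformly for } r\in E_R,\ s\in[0,R].$$
Then $\|b\|\ge1$.

*Proof.* Let $P=\{(re_i,Ra):r\in E_R\}$. By (1), $\#P\ge e^R/C$.

Join $1$ to $(re_i,0)$ and then to $(re_i,Ra)$ by segments. The image of this path has length $O(R)$, and $t_j\le Rb_j^++o(R)$ along it. By (1), the 1-neighbourhood of $f_R(P)$ lies in a set
$$\{\,|x_j|\le e^{Rb_j^++o(R)}\text{ for all }j,\quad \|t\|\le O(R)\,\}.$$
This set has volume $e^{R\|b\|+o(R)}$. Hence $e^R\le e^{R\|b\|+o(R)}$. ∎

## 3. Quasiisometries preserve distance up to a sublinear error

For $f\in Q_K$ and $g\in G$, define $f\cdot g\in\Omega$ by $(f\cdot g)(p)=f(g)^{-1}f(gp)$. Then
$$hf(gp)=hf(g)+h(f\cdot g)(p). \tag{4}$$
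By Arzelà–Ascoli, $\Omega$ is compact and metrizable for locally uniform convergence. The group $G$ acts continuously on it on the right. All measures on $\Omega$ below are probability measures.

For $S\subset\{1,\dots,n\}$ put $N_S=\prod_{i\in S}N_i$ and $G_S=N_SA$. For an $A$-invariant measure $\mu$, put
$$L_\mu a=\int hf(a)\,d\mu(f).$$
By (4) and continuity, $L_\mu$ is linear.

**Lemma 4.** Let $\mu$ be invariant and ergodic under $G_S$, and let $L=L_\mu$. Then almost every $f$ has slope $L$ on $F_0$. For each $i\in S$ there are an index $\sigma(i)$ and a number $\lambda_i\ge1$ with $L_{\sigma(i)}=\lambda_it_i$.

The indices $\sigma(i)$ are necessarily distinct, since no two of the forms $t_i$ are proportional.

*Proof.* Fix $a\in A$. By (4) and Birkhoff's theorem, $\theta_a(f)=\lim_{k\to\infty} hf(ka)/k$ exists almost everywhere and has integral $La$. Forward and backward ergodic averages agree, so $\theta_{-a}=-\theta_a$ almost everywhere.

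If $g\in A$, or if $g\in N_i$ and $a_i\ge0$, then $d(g(0,ka),(0,ka))$ is bounded for $k\geq0$. Hence $\theta_a(f\cdot g)=\theta_a(f)$. If $a_i<0$, apply this to $-a$. So each element of $G_S$ preserves $\theta_a$ almost everywhere, and ergodicity gives $\theta_a=La$. Using a countable dense set of $a$ and the Lipschitz bound, we get the first assertion.

Let $i\in S$. By $N_i$-invariance and Fubini, some $f\in\Omega$ has slope $L$ on $F_{re_i}$ for almost every $r$. By Lemma 2, $L$ is invertible and $L_j=\lambda_it_i$ for some $j$ and some $\lambda_i>0$.

Choose $k\ne j$ and $a$ with $La=\lambda_i(e_k-e_j)$. Then $a_i=-1$. By Egorov's theorem, Lemma 3 applies with $f_R=f$ and $b=La$. It gives $\lambda_i\ge1$. ∎

**Lemma 5.** If $\mu$ is invariant and ergodic under $G$, then $L=L_\mu$ is a permutation of coordinates.

*Proof.* Since $\sum_jL_j=0$, the numbers $\lambda_i$ of Lemma 4 are equal. So $L$ is a permutation multiplied by some $\lambda\ge1$. We show $\lambda\le1$ by applying Lemma 3 to inverse maps.

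Put
$$\beta(f,g)=\|hf(g)-Lh(g)\|,\qquad B(g)=\int\beta(f,g)\,d\mu(f).$$
The function $B$ is locally bounded, and it is subadditive by (4). On $A$ we have $B(a)=o(\|a\|)$, by Lemma 4 and dominated convergence.

Let $M=2K+2$ and consider the boxes
$$D=\{\|t\|\le R,\ \max|x_i|\le e^{MR}\},\qquad D'=\{\|t\|\le MR,\ \max|x_i|\le2e^{MR}\}.$$
The ratio of their volumes is independent of $R$. By (1), $D'$ contains the $2KR$-neighbourhood of $D$ for large $R$.

As in (2), each element of $D'$ is a product of boundedly many factors, each lying either in the unit ball or in $A$ with norm $O(R)$. Thus $\sup_{D'}B=o(R)$. By Fubini, we can choose $f=f_R\in\Omega$ with
$$\int_{D'}\beta(f,g)\,dg=o(R)\operatorname{vol}D.$$

Put $\bar\beta(q)=\|h\bar f(q)-L^{-1}h(q)\|$, a $(K+1)$-Lipschitz function. Let $U_r$ be the $r$-neighbourhood of $f(D)$. Then $\operatorname{vol}U_1\ge\operatorname{vol}D/C$.

If $q\in U_{R+2}$ and $d(g,\bar fq)\le1$, then for large $R$
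$$g\in D',\qquad d(q,fg)\le2K,\qquad\bar\beta(q)\le\beta(f,g)+2K+1.$$
Integrating over these pairs $(q,g)$ gives
$$\int_{U_{R+2}}\bar\beta\ \le\ C\int_{D'}(\beta(f,g)+1)\,dg\ =\ o(R)\operatorname{vol}U_1.$$
Volume is right invariant. So the mean of $\bar\beta(qw)$ over $q\in U_1$ is $o(R)$, uniformly for $d(1,w)\le R+1$.

Take $a=e_2-e_1$. By Fubini, some $q\in U_1$ satisfies
$$\bar\beta(q)+\int_0^1\frac1R\int_0^R\bar\beta\big(q\,(re_1,sa)\big)\,ds\,dr=o(R).$$
By Markov's inequality, the mean over $s$ is uniformly $o(R)$ for $r$ in a set of measure at least $1/2$. A nonnegative $(K+1)$-Lipschitz function on $[0,R]$ with mean $o(R)$ has maximum $o(R)$. Therefore the maps $\bar f\cdot q\in\Omega$ satisfy the hypothesis of Lemma 3 with $b=L^{-1}a$. Hence $1\le\|L^{-1}a\|=1/\lambda$. ∎

**Lemma 6.** Let $\nu$ be invariant under $N_S$ and under one element $a\in A$. Let $T\supset S$, with $a_l=0$ for all $l\in T\setminus S$. Then some $G_T$-invariant measure $\mu$ satisfies $L_\mu a=\int hf(a)\,d\nu$.

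*Proof.* Consider the measures that are invariant under $N_S$ and $a$ and give $hf(a)$ the same integral as $\nu$ does. They form a nonempty compact convex set.

Each $g\in G_{T\setminus S}$ normalizes $N_S$ and commutes with $a$. By (4),
$$h(f\cdot g)(a)-hf(a)=h(f\cdot a)(g)-hf(g),$$
and the right side has integral zero for every $a$-invariant measure. So $G_{T\setminus S}$ preserves our set. The Markov–Kakutani theorem, applied to $N_{T\setminus S}$ and then to $A$, gives a fixed point. ∎

The next step is where $n\ge3$ is essential.

**Proposition 7.** For every $A$-invariant measure $\mu$, the operator norm of $L_\mu$ is at most 1.

*Proof.* We prove this for $G_S$-invariant measures by descending induction on $|S|$. By Krein–Milman we may assume $\mu$ ergodic. Put $L=L_\mu$. It suffices to show $\|L\alpha\|\le1$ for each root $\alpha$.

The case $|S|=n$ is Lemma 5. Otherwise, Lemma 6 and the induction hypothesis give
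$$\|La\|\le\|a\|\quad\text{whenever } a_l=0\text{ for some }l\notin S. \tag{5}$$

*Suppose $S$ omits exactly one index.* For distinct $i,m\in S$, the vector $L(e_i-e_m)$ has $\sigma(i)$-th coordinate $\lambda_i\ge1$. By (5) it has norm at most 1. So $\lambda_i=1$ for all $i\in S$. Since $\sum L_j=0$, the map $L$ is a permutation.

*Suppose $S$ omits exactly two indices $i,k$.* Then (5) covers every root except $\pm(e_i-e_k)$. Take $m\in S$. The vectors $L(e_m-e_i)$ and $L(e_m-e_k)$ have norm at most 1 and $\sigma(m)$-th coordinate $\lambda_m\ge1$. So each equals $e_{\sigma(m)}$ minus a probability vector. Thus $L(e_i-e_k)$ is a difference of two probability vectors, and has norm at most 1.

*Suppose $S$ omits at least three indices.* Then (5) covers every root. ∎

**Corollary 8.** Uniformly in $f\in Q_K$ and $p,q\in G$,
$$d(fp,fq)=d(p,q)+o(d(p,q)).$$

*Proof.* We first claim that
$$\sup_{f\in\Omega}\|hf(a)\|\le\|a\|+o(\|a\|). \tag{6}$$
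If not, compactness of the unit sphere gives a unit vector $a$, a number $\varepsilon>0$, integers $R\to\infty$ and maps $f_R\in\Omega$ with $\|hf_R(Ra)\|\ge(1+\varepsilon)R$. Let $\nu$ be a limit point of the measures $\frac1R\sum_{m=0}^{R-1}\delta_{f_R\cdot(ma)}$. It is $a$-invariant, and $\|\int hf(a)\,d\nu\|\ge1+\varepsilon$ by (4). Lemma 6 with $S=T=\emptyset$ now contradicts Proposition 7.

Cut a segment $[p,q]$ of length $R$ in a flat into $\lceil\sqrt R\rceil$ equal pieces. Let $\gamma$ be the polygon through the images of the division points under $hf$. By (4) and (6), it has length at most $R+o(R)$. Lemma 1 with $\eta=C\sqrt R$ gives $d(fp,fq)\le R+o(R)$.

For arbitrary $p,q$ at distance $R$, apply Lemma 1 to a geodesic $\omega$, with $\gamma=h\omega$. It joins $p$ to $q$ by $n+1$ segments in flats and $n$ short arcs, of total length $R+o(R)$. So the same upper bound holds. Applying it to $\bar f$ gives the lower bound. ∎

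## 4. Flats are not folded

**Proposition 9.** For each $f\in Q_K$ there is a permutation $L$ of coordinates such that
$$hf(pa)-hf(p)=La+o(\|a\|)\qquad(a\in A),$$
uniformly in $f$ and $p\in G$.

*Proof.* Let $u:A\to A$ be a locally uniform limit of maps $a\mapsto hf_R(Ra)/R$, with $f_R\in\Omega$ and $R\to\infty$. We first show that $u$ is a linear isometry.

By (6), $u$ is 1-Lipschitz. By Corollary 8 and Lemma 1,
$$R\|a-a'\|-o(R)\le d(f_R(Ra),f_R(Ra'))\le R\operatorname{length}(u|_{[a,a']})+o(R).$$
So $u$ preserves the length of every segment.

**Step 1: if $m\in[a,a']$, then $u_j(m)\ge\min(u_j(a),u_j(a'))$.**

Suppose instead that $u_j(m)+2\delta\le\min(u_j(a),u_j(a'))$ with $\delta>0$. Consider the left translations by $(re_j,0)$ with $0\le r\le e^{R(u_j(m)+\delta)}$. For large $R$, they move $f_R(Ra)$ and $f_R(Ra')$ by at most 1. The translates of $f_R(Rm)$ form a set $P$ with $\#P\ge e^{\delta R-o(R)}$, by (1).

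Apply Corollary 8 to $f_R$ and then to $\bar f_R$. It shows that each point $p=(y,b)$ of $\bar f_R(P)$ lies on a path from $Ra$ to $Ra'$ of length at most $R\|a-a'\|+o(R)$. Since $\|t\|=\frac12\sum|t_i|$, each coordinate $t_i$ has total variation at most $R|a_i-a_i'|+o(R)$ on this path.

If $t_i$ reaches $b_i+\eta$ both before and after $p$, its variation is at least $R|a_i-a'_i|+2\eta$. So $t_i\le b_i+o(R)$ on at least one side of $p$. Both endpoints lie in $F_0$, so (1) gives $|y_i|\le e^{b_i+o(R)}$ for every $i$.

By (2), $\bar f_R(P)$ lies within $o(R)$ of a ball of radius $O(R)$ in $F_0$. Balls grow polynomially in $F_0$ and at most exponentially in $G$. Hence $\#\bar f_R(P)\le e^{o(R)}$, a contradiction.

**Step 2: $u$ is a linear isometry.**

Since $u$ preserves lengths of segments, the theorems of Rademacher and Fubini show that $Du$ is a linear isometry almost everywhere. Fix one such point $a$, and let $J=Du(a)$.

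Fix $j$. Choose a unit vector $v$ with no zero coordinate such that $J_iv<0$ for all $i\ne j$. For $i\neq j$ we have $u_i(a+sv)<u_i(a)$ for all small $s>0$. Step 1 then forces $s\mapsto u_i(a+sv)$ to be nonincreasing on all of $[0,\infty)$.

The path $u(a+sv)$ has unit speed, and only its $j$-th coordinate can increase. Since $\|t\|=\sum t_i^+$, it follows that $u_j(a+sv)=u_j(a)+s$.

Near $v$ the norm agrees with a linear form $\phi$. So for any $w\in A$ and large $s$,
$$u_j(a+w)\ge u_j(a+sv)-\|sv-w\|=u_j(a)+\phi(w).$$
Differentiating at $w=0$ shows that $\phi=J_j$. Thus
$$u_j(a+w)\ge u_j(a)+J_jw\qquad\text{for all } j \text{ and } w.$$
Both sides sum to zero over $j$, so equality holds throughout. As $u(0)=0$, we get $u=J$.

**Step 3: conclusion.**

The group of linear isometries of $A$ is finite, because the unit ball is a polytope. By Step 2 and Arzelà–Ascoli, the maps $a\mapsto h(f\cdot p)(Ra)/R$ on the unit ball approach this finite set as $R\to\infty$, uniformly in $f$ and $p$.

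For fixed $f$, these maps depend continuously on $(p,R)$, and $G\times[R_0,\infty)$ is connected. So for large $R_0$ the nearest isometry $L$ is independent of $(p,R)$. This proves the stated estimate.

In particular, $f$ has slope $L$ on every flat. By Lemma 2(b), each $t_i$ is a positive multiple of some $L_j$. Since $\sum L_j=0$ and $L$ is an isometry, $L$ is a permutation. ∎

## 5. Rigidity

### Proof of Theorem B

We may assume $f\in Q_K$. Permutations of coordinates are isometric automorphisms of $G$, so we may also assume $L=\mathrm{id}$ in Proposition 9. By Lemma 2(b), $\xi_j(x)$ then depends only on $x_j$.

For a root $v$ with $v_j=-1$, Proposition 9 gives $h_jf(x,t+sv)\le h_jf(x,t)-s/2+C$ for $s\ge0$. By (3) and (2),
$$d\big(f(x,t),\,(\xi(x),hf(x,t))\big)\le C. \tag{7}$$
So $f$ maps $F_x$ into the $C$-neighbourhood of $F_{\xi(x)}$. Likewise, $\bar f$ maps each flat into the $C$-neighbourhood of a flat. By (1), no flat lies in a bounded neighbourhood of another. Hence $\xi$ is a bijection, and $\bar f$ induces its inverse.

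Let $y=x+re_j$ with $|r|\le e^{t_j}$. Then $d((x,t),(y,t))\le1$, so (7) and (1) give
$$|\xi_j(y_j)-\xi_j(x_j)|\le Ce^{h_jf(x,t)}.$$
Taking $t=sv$ with $s\to\infty$ shows that $\xi_j$ is continuous. So it is a homeomorphism of $\mathbb R$.

For a lower bound, take $r=e^{t_j}$. Suppose $t'\in A$ satisfies $|\xi_j(y_j)-\xi_j(x_j)|\le e^{h_jf(x,t')}$. Then $f(x,t')$ is within $C$ of $F_{\xi(y)}$. Applying $\bar f$, the point $(x,t')$ is within $C$ of $F_y$. By (1), $t_j\le t'_j+C_1$ for a constant $C_1$. The supposition therefore fails for $t'=t+(C_1+1)v$.

Since $f$ is Lipschitz, the two bounds show that the interval $I_j=[x_j,x_j+e^{t_j}]$ satisfies
$$|\xi_j(I_j)|\asymp e^{h_jf(x,t)}, \tag{8}$$
where $\asymp$ means equality up to a factor $C$.

Multiplying over $j$ gives $\prod_j|\xi_j(I_j)|\asymp1$. Varying $x_j$ alone, we see that any two intervals of equal length have $\xi_j$-images of comparable length. Two intervals $I,I'$ of rational length can be cut into pieces of one common length, so
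$$|\xi_j(I)|/|I|\asymp|\xi_j(I')|/|I'|.$$
By continuity this holds for all intervals.

Put $c=hf(1)$. Then (8) at the identity gives $|\xi_j(I)|\asymp e^{c_j}|I|$ for every $I$. Substituting this in (8) gives $\|hf(x,t)-t-c\|\le C$. Together with (7), this proves the theorem. ∎

### Proof of Theorem A

Let $H$ be finitely generated or completely solvable, and let $\psi:H\to G$ be a quasiisometry with coarse inverse $\bar\psi$.

The group $H$ is amenable as a discrete group. This is clear if it is solvable. If it is finitely generated, it is quasiisometric to a cocompact lattice in $G$, and such a lattice is solvable. (An example is the ring of integers of a totally real field of degree $n$, extended by its totally positive units.)

The maps $f_\gamma(p)=\psi(\gamma\bar\psi(p))$, for $\gamma\in H$, are quasiisometries with uniform constants, and $f_{\gamma\gamma'}$ is uniformly close to $f_\gamma f_{\gamma'}$. By Theorem B, each $f_\gamma$ induces a permutation $\xi^\gamma$ of the set $\mathbb R^n$ of flats. Since no flat lies in a bounded neighbourhood of another, $\xi^{\gamma\gamma'}=\xi^\gamma\xi^{\gamma'}$.

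Let $H_0$ be the finite-index subgroup preserving each factor of $\mathbb R^n$ and its orientation. If $H$ is completely solvable, it is divisible, so $H_0=H$. For $\gamma\in H_0$, the map $f_\gamma$ is uniformly close to $(x,t)\mapsto(\xi^\gamma(x),t+c(\gamma))$. Consequently $c(\gamma\gamma')-c(\gamma)-c(\gamma')$ is bounded.

Let $\mathbf M_\eta$ denote a right-invariant mean in the variable $\eta\in H_0$. Put
$$\chi(\gamma)=\mathbf M_\eta\big[c(\eta\gamma)-c(\eta)\big].$$
By invariance, $\chi:H_0\to A$ is a homomorphism, and $\chi-c$ is bounded. So the maps $e^{-\chi_j(\eta)}\xi_j^\eta$ are increasing and uniformly bilipschitz. Therefore
$$\varphi_j(r)=\mathbf M_\eta\Big[e^{-\chi_j(\eta)}\big(\xi_j^\eta(r)-\xi^\eta_j(0)\big)\Big]$$
is a bilipschitz homeomorphism of $\mathbb R$. For $\varphi=(\varphi_1,\dots,\varphi_n)$, invariance of the mean gives
$$\varphi(\xi^\gamma(x))=\varphi(\xi^\gamma(0))+e^{\chi(\gamma)}\varphi(x).$$
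Hence
$$\rho(\gamma)=\big(\varphi(\xi^\gamma(0)),\ \chi(\gamma)\big)$$
defines a homomorphism $H_0\to G$.

The map $\Phi(x,t)=(\varphi(x),t)$ is a bilipschitz homeomorphism of $G$. The point $\rho(\gamma)$ is uniformly close to $\Phi(f_\gamma(1))$, and so to $\Phi(\psi(\gamma))$. Thus **the homomorphism $\rho$ is a quasiisometry**.

If $H$ is finitely generated, it follows that $\rho$ has finite kernel and discrete cocompact image. This proves part 2.

Suppose $H$ is completely solvable. The limits of convergent sequences $\rho(\gamma_k)$ with $\gamma_k\to1$ form a bounded subgroup of $G$, which must be trivial. Since $\rho$ is locally bounded, it is therefore continuous. Its kernel is compact, hence trivial, and its image is closed and cocompact. As $G$ and $H$ are contractible, $G/\rho(H)$ is a contractible closed manifold, hence a point. So $\rho$ is an isomorphism of Lie groups. This proves part 1. ∎

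## 6. Distortion

In this section $\|\cdot\|$ is any norm on the Lie algebra in question, and constants may depend on the group and on $X$.

**Lemma 10.** Let $\mathfrak m$ be a nilpotent Lie algebra generated by a finite set $\mathcal Y$. For $Z\in C^j\mathfrak m$, the element $\exp Z$ is a product of boundedly many factors $\exp(sY)$ with $Y\in\mathcal Y$ and $|s|\le r:=(1+\|Z\|)^{1/j}$.

*Proof.* Let $\mathfrak f$ be the free nilpotent algebra on $\mathcal Y$ of the same class, with dilations given by $\delta_rY=rY$ for $Y\in\mathcal Y$. Lift $Z$ to $\tilde Z\in C^j\mathfrak f$ by a fixed linear section. Then $\exp(\delta_{1/r}\tilde Z)$ lies in a fixed compact set.

The compact set $\{\exp sY:Y\in\mathcal Y,\ |s|\le1\}$ generates $\exp\mathfrak f$. By Baire's theorem, some power of it contains that fixed compact set. Apply $\delta_r$ and project to $\exp\mathfrak m$. ∎

### Proof of Theorem C

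*Upper bounds.* The case $c=1$ is trivial. Otherwise choose a regular element $T\in\mathfrak h$, and decompose $\mathfrak h=\bigoplus_{\lambda\in\mathbb R}\mathfrak h_\lambda$ into generalized eigenspaces of $\operatorname{ad}T$. The Cartan subalgebra $\mathfrak h_0$ is nilpotent.

The spaces $\mathfrak h_\lambda$ with $\lambda\ne0$ generate a subalgebra $\mathfrak r$ of the nilpotent algebra $[\mathfrak h,\mathfrak h]$. It is normalized by $\mathfrak h_0$, so it is an ideal, and
$$C^j\mathfrak h\subset C^j\mathfrak h_0+\mathfrak r\quad\text{for all }j.$$

For $Y\in\mathfrak h_\lambda$ with $\lambda\neq0$, conjugation along $\exp(\mathbb RT)$ contracts $Y$ exponentially in one direction. So $|\exp sY|=O(\log(2+|s|))$. Lemma 10 with $j=1$ then gives
$$|\exp Z|=O(\log(2+\|Z\|))\qquad(Z\in\mathfrak r).$$
This settles $c=\infty$, since then $X\in\mathfrak r$.

If $2\le c<\infty$, choose $Y\in C^c\mathfrak h_0$ with $X-Y\in\mathfrak r$. The Baker–Campbell–Hausdorff formula in $[\mathfrak h,\mathfrak h]$ gives
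$$\exp tX=\exp(tY)\exp Z(t),$$
where $Z(t)$ is a polynomial with values in $\mathfrak r$. The first factor has length $O(t^{1/c})$, by Lemma 10 in $\mathfrak h_0$. The second has length $O(\log t)$.

*Lower bounds.* If $c=\infty$, then $X$ is a nonzero strictly upper triangular matrix. So the norm of $\exp tX$ grows at least linearly in $t$. Matrix norms grow at most exponentially with word length, which gives the bound.

If $c<\infty$, project to the simply connected group with Lie algebra $\mathfrak h/C^{c+1}\mathfrak h$, and use exponential coordinates. Write this algebra as $V_1\oplus\dots\oplus V_c$, where $V_j$ is a complement of $C^{j+1}$ in $C^j$, and give $V_j$ weight $j$.

By the Baker–Campbell–Hausdorff formula, multiplication by a bounded element changes the $V_j$-component by a polynomial of weight at most $j-1$, with bounded coefficients. By induction on $j$, a product of $k$ bounded elements has $V_j$-component $O(k^j)$. The image of $X$ is a nonzero vector of $V_c$, so $t=O(|\exp tX|^c)$. ∎

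## References

[BFH] A. Brown, D. Fisher, S. Hurtado, *Zimmer's conjecture: subexponential growth, measure rigidity, and strong property (T)*, Ann. of Math. 196 (2022).

[C1] Y. Cornulier, *Dimension of asymptotic cones of Lie groups*, J. Topol. 1 (2008).

[C2] Y. Cornulier, *Asymptotic cones of Lie groups and cone equivalences*, Illinois J. Math. 55 (2011).

[CT] Y. Cornulier, R. Tessera, *Geometric presentations of Lie groups and their Dehn functions*, Publ. Math. IHÉS 125 (2017).

[DX] T. Dymarz, X. Xie, *Day's fixed point theorem, group cohomology and quasi-isometric rigidity*, arXiv:1502.00710.

[EFW] A. Eskin, D. Fisher, K. Whyte, *Coarse differentiation of quasi-isometries I, II*, Ann. of Math. 176 (2012) and 177 (2013).

[FM] B. Farb, L. Mosher, *Quasi-isometric rigidity for the solvable Baumslag–Solitar groups, II*, Invent. Math. 137 (1999).

[GP] I. Grayevsky, G. Pallier, *Dehn functions: computations, lower bounds, and the quasiisometric rigidity of Sol₅*, arXiv:2509.12823.

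[O1] D. Osin, *Subgroup distortions in nilpotent groups*, Comm. Algebra 29 (2001).

[O2] D. Osin, *Exponential radicals of solvable Lie groups*, J. Algebra 248 (2002).

[P] I. Peng, *Coarse differentiation and quasi-isometries of a class of solvable Lie groups I, II*, Geom. Topol. 15 (2011), 1883–1925 and 1927–1981.

[S] Y. Shalom, *Harmonic analysis, cohomology, and the large-scale geometry of amenable groups*, Acta Math. 192 (2004).
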